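# Minimal isometric immersions: finite determination, and classification for quasi-κ-curved metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivey and Landsberg showed that minimal isometric immersions of quasi-κ-curved $n$-manifolds in codimension $n-1$ depend on finitely many constants, and that generically there are none. We prove the finiteness statement for every Riemannian metric, every codimension and every Riemannian target, with a bound that depends only on the two dimensions. We also replace generic non-existence by a classification: in their integrable class, the Clifford torus is the only minimal example. Both results extend to parallel mean curvature.

## 1. Introduction

Manifolds are connected and everything is smooth. We write PMC for "parallel mean curvature vector"; this includes the minimal case.

### Previous results

How many minimal immersions can induce a given metric? Calabi showed that for surfaces in $\mathbb R^N$ they depend on constants, never on arbitrary functions (see [La]). Hypersurfaces of space forms are covered by classical rigidity theory (see [DG]). For round spheres in spheres the moduli space is finite-dimensional by do Carmo and Wallach [dCW], and Bryant [Br] extended this to open pieces of spheres. On closed manifolds elliptic theory gives finite-dimensionality, but it says nothing about the local problem.

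The local result that we generalize is due to Ivey and Landsberg [IL]. Let $n\ge3$ and $c=\kappa+1$. A metric $g$ on $M^n$ is *quasi-κ-curved* if there is a positive definite form $Q=g(A\,\cdot,\cdot)$ with
$$R(X,Y)Z=c\big(g(Y,Z)X-g(X,Z)Y\big)-\big(Q(Y,Z)AX-Q(X,Z)AY\big).\tag{1.1}$$
We call it *integrable* if, for some 1-form $\varphi$,
$$(\nabla_XQ)(Y,Z)=\varphi(X)Q(Y,Z)+\varphi(Y)Q(X,Z)+\varphi(Z)Q(X,Y).\tag{1.2}$$
This is the condition under which local isometric immersions into the space form $X^{2n-1}(c)$ depend on $n^2-n$ functions of one variable ([BBG] and [IL, Theorem A]). Ivey and Landsberg obtain three results for such metrics.

* Minimal and PMC isometric immersions into $X^{2n-1}(c)$ depend only on constants, at most $\binom n2$ of them up to congruence in the minimal case (Theorem D).
* A generic such metric has no minimal isometric immersion into $X^{2n-1}(c)$ (Theorem E).
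* If $\nabla Q=0$, the only examples of rank at most $n-1$ are flat tori (Theorem C).

Here the *rank* at a point is the dimension of the span $N_1$ of the second fundamental form. The last result extends Moore's theorem [Mo] on constant curvature metrics; see also [DOV].

### New results

**Theorem 1.** *For all $n,N$ there is an integer $m=m(n,N)$ with the following property. Let $M^n$ and $Y^N$ be any Riemannian manifolds. Let $\mathcal S$ be either the set of PMC isometric immersions $M\to Y$, or the set of harmonic maps $M\to Y$ with a prescribed energy density.*

*(a) For every $f\in\mathcal S$ and $p\in M$ there is a $k$ such that no other element of $\mathcal S$ has the same $k$-jet at $p$ as $f$.*

*(b) For every $f\in\mathcal S$, one can take $k=m$ at all points of a dense open subset of $M$.*

*(c) If $Y$ is complete, then $\mathcal S$, with the topology of smooth convergence on compact sets, has covering dimension at most $N\binom{n+m}{n}$.*

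There is no hypothesis of compactness, analyticity, curvature or rank. In particular, $M$ may be an arbitrarily small ball.

**Theorem 2.** *Let $M^n$, $n\ge3$, satisfy (1.1) and (1.2). Let $f:M\to X^N(c)$ be a PMC isometric immersion of rank at most $n-1$ everywhere. (The rank condition is automatic if $N=2n-1$.) Then $c>0$, $M$ is flat, and $f(M)$ is an open part of a product of circles*
$$S^1(r_1)\times\dots\times S^1(r_n),\qquad \sum r_i^2=1/c,$$
*in a totally geodesic $S^{2n-1}$. If $f$ is minimal, this is the Clifford torus $r_1=\dots=r_n$.*

Thus the finiteness conclusion of Theorem D holds in complete generality. In the class where [IL] prove it, the $\binom n2$ constants reduce to a single minimal submanifold. Theorem E holds for every non-flat metric of the class, and the hypothesis $\nabla Q=0$ of Theorem C becomes a conclusion.

Our proof gives no explicit value for $m(n,N)$. Sections 2–3 prove Theorem 1, Sections 4–7 prove Theorem 2, and Section 8 discusses sharpness.

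## 2. An identity between differential operators

Let $R$ be a commutative ring with commuting derivations $\partial_1,\dots,\partial_n$, and let $\mathcal D$ be the ring of formal operators $\sum r_I\partial^I$. Write $1_\alpha$ for the standard basis of $\mathcal D^N$. A *datum over $R$* consists of:

* an operator $P=\sum g^{jk}\partial_j\partial_k$;
* row vectors $\mathcal L_{i\alpha}\in\mathcal D^N$, for $i\le n$ and $\alpha\le N$, such that $\mathcal L_{i\alpha}-\partial_iP\,1_\alpha$ has order at most 2;
* a row vector $\mathcal E\in\mathcal D^N$ of order at most 1.

We say that $(I_m)$ holds if there are $S,C_{i\alpha}\in\mathcal D$ with
$$(P^m+S)\,\mathcal E=\sum C_{i\alpha}\mathcal L_{i\alpha},\qquad \operatorname{ord}S\le2m-1,\quad \operatorname{ord}C_{i\alpha}\le2m-2.$$
Multiplying on the left by $P$ shows that $(I_m)$ implies $(I_{m+1})$.

For fixed $m$, condition $(I_m)$ is the solvability over $R$ of a finite linear system $\Lambda y=b$ in the coefficients of $S$ and $C_{i\alpha}$. The entries of $\Lambda$ and $b$ are universal polynomials in the coefficients of the datum and their derivatives.

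**Lemma 3.**

*(a) If $R$ is Noetherian, then $(I_m)$ holds for some $m$.*

*(b) There is an $m=m(n,N)\ge2$ such that $(I_m)$ holds for every datum over a field.*

*(c) Take this $m$ and a datum over $C^\infty(U)$, with $U\subset\mathbb R^n$ open. Suppose that $\Lambda$ has rank $r$ everywhere and that one fixed $r\times r$ minor vanishes nowhere. Then $(I_m)$ holds over $C^\infty(U)$.*

Part (a) uses the Artin–Rees argument familiar from the theory of $\mathcal D$-modules. Part (b) uses the ultraproduct method for uniform bounds, as in [vdDS].

*Proof.* (a) Let $\mathcal R=\bigoplus_j z^j\mathcal D_{\le j}\subset\mathcal D[z]$, where $z$ is central. This is an iterated Ore extension of $R[z]$ by the elements $\xi_i=z\partial_i$, so it is left Noetherian. Also $\mathcal R/z\mathcal R=R[\xi]$ is commutative. Put
$$\mathcal M=\mathcal R^N\Big/\sum\mathcal R\,z^3\mathcal L_{i\alpha},\qquad \tilde P=z^2P,\qquad \sigma=\sum g^{jk}\xi_j\xi_k .$$
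The module $\mathcal M/z\mathcal M$ is killed by every $\xi_i\sigma$, hence by $\sigma^2$. So $\tilde P^2\mathcal M\subset z\mathcal M$, and therefore $\tilde P^{2j}\mathcal M\subset z^j\mathcal M$ for all $j$.

Let $\epsilon\in\mathcal M$ be the class of $z\mathcal E$. The increasing chain of submodules $\mathcal M_j=\{v:z^jv\in\mathcal R\epsilon\}$ stabilizes. Choose $j\ge1$ with $\mathcal M_j=\mathcal M_{j-1}$, and write $\tilde P^{2j}\epsilon=z^jv$. Then $v\in\mathcal M_j$, so $z^{j-1}v=r\epsilon$ for some $r\in\mathcal R$. With $m=2j$ this gives
$$(\tilde P^m-zr)\,z\mathcal E\in\sum\mathcal R\,z^3\mathcal L_{i\alpha}.$$
The coefficient of $z^{2m+1}$ in this relation is $(I_m)$.

(b) Otherwise choose, for each $j$, a datum over a field for which $(I_j)$ fails. A nonprincipal ultraproduct of these is a datum over a field. For each fixed $m$, the system $\Lambda y=b$ is unsolvable in all factors with $j\ge m$, hence in the ultraproduct. This contradicts (a).

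(c) By Cramer's rule it suffices to show that all minors of $(\Lambda\,|\,b)$ of size $r+1$ vanish identically. Suppose one does not. The ring $C^\infty(U)$ is reduced, so this minor lies outside some minimal prime $\mathfrak p$.

The ideal $\mathfrak p$ is stable under each $\partial_i$. Indeed, if $u\in\mathfrak p$ then $uv=0$ for some $v\notin\mathfrak p$, and $v\,\partial_iu=-u\,\partial_iv\in\mathfrak p$. We therefore obtain a datum over the fraction field of $C^\infty(U)/\mathfrak p$ with $\operatorname{rank}\Lambda\le r<\operatorname{rank}(\Lambda\,|\,b)$. This contradicts (b). ∎

## 3. Proof of Theorem 1

In both cases all $f\in\mathcal S$ have the same energy density $|df|^2$. Moreover the tension field $\tau=\operatorname{tr}\nabla df$ satisfies
$$\nabla_X\tau=-\sum_j\langle\nabla df(X,e_j),\tau\rangle\,df(e_j),$$
where $e_j$ is an orthonormal frame. For harmonic maps both sides vanish. For PMC immersions this is the Weingarten formula.

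Let $u(x)$ represent $f$ in local coordinates, and put $P=g^{jk}\partial_j\partial_k$. Then $\tau-Pu$ is a function of $(x,u,\partial u)$, so the equation has the form
$$\partial_iPu=B_i^0+B_i^1(\partial^2u)+B_i^2(\partial^2u,Pu).\tag{3.1}$$
Here $B_i^1$ is linear, $B_i^2$ is bilinear, and all coefficients are smooth functions of $(x,u,\partial u)$.

Let $\mathcal L_{i\alpha}$ be the linearization at $u$ of the $\alpha$-th component of (3.1). Let $\mathcal E$ be the linearization of $|df|^2$. Together with $P$, these form a datum.

**Lemma 4.** *Suppose $(I_m)$ holds, with $m\ge2$, for the Taylor series of this datum at $p$. If $\tilde f\in\mathcal S$ has the same $m$-jet at $p$ as $f$, then $\tilde f=f$.*

*Proof.* Put $p$ at $x=0$ and represent $\tilde f$ by $u+a$. Suppose that $a$ vanishes to finite order $k\ge m+1$, with leading homogeneous term $a_k$.

Subtracting the two copies of (3.1) gives, near $0$,
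$$|\partial Pa|\le C(|a|+|\partial a|+|\partial^2a|).\tag{3.2}$$
Since $Pa(0)=0$, it follows that $Pa=O(|x|^{k-1})$. By Taylor's formula and the form of (3.1),
$$\mathcal L_{i\alpha}a=O\big((|a|+|\partial a|+|Pa|)(|a|+|\partial a|+|\partial^2a|)\big)=O(|x|^{2k-3}).$$
Equality of the energy densities gives
$$\mathcal Ea=-w+O(|x|^{2k-1}),\qquad w=|da_k|^2,$$
where the norm uses the two metrics at $p$ and $f(p)$. The polynomial $w$ is nonzero, nonnegative and homogeneous of degree $2k-2$.

Apply $(I_m)$ to the Taylor series of $a$. The right side has no terms of degree below $2k-1-2m$. On the left, the term of degree $2k-2-2m\ge0$ is $-P_0^mw$, where $P_0=g^{jk}(0)\partial_j\partial_k$. Hence $P_0^mw=0$, and so $P_0^{k-1}w=0$. But $P_0^{k-1}w$ is a positive multiple of the mean of $w$ over the unit sphere of $g(0)$. This is a contradiction.

Thus $a$ vanishes to infinite order. By (3.2), $W=(a,\partial a)$ satisfies $|PW|\le C(|W|+|\partial W|)$. Aronszajn's theorem [Ar] says that a vector-valued solution of such an inequality that vanishes to infinite order at a point vanishes nearby. So the set where the infinite jets of $f$ and $\tilde f$ agree is nonempty, closed and open. ∎

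Part (a) of Theorem 1 follows from Lemma 4 and Lemma 3(a) with $R=\mathbb R[[x]]$. Part (b) follows from Lemma 4 and Lemma 3(c), because the rank of $\Lambda$ is locally constant on a dense open set.

For (c), we first show that $\mathcal S$ is σ-compact. Note that $|\tau|$ is constant for each $f$. Consider the maps with $|\tau|\le l$ that send a base point into a given compact set. They are locally uniformly Lipschitz, so Arzelà–Ascoli applies. In charts $Pu$ is bounded, which gives interior $W^{2,r}$ bounds for all $r<\infty$. Equation (3.1) then gives $W^{3,r}$ bounds, and iteration bounds all derivatives. So these sets of maps are compact.

Next choose the following, each from a suitable countable family: a closed coordinate ball $B\subset M$ with centre $p$, a compact subset $K$ of a chart of $Y$, integers $r$ and $l$, and an $r\times r$ minor of $\Lambda$. Consider the set of $f\in\mathcal S$ such that
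$$f(B)\subset K,\qquad \operatorname{rank}\Lambda\le r\ \text{ on }B,\qquad |\text{minor}|\ge1/l\ \text{ on }B.$$
These sets are closed and cover $\mathcal S$. On each of them the $m$-jet at $p$ is continuous and injective, by Lemmas 3(c) and 4.

Hence the separable metrizable space $\mathcal S$ is a countable union of compact sets, each of which embeds in a Euclidean space of dimension $N\binom{n+m}n$. A countable union of closed sets of dimension at most $d$ has dimension at most $d$ [HW, Chapter III]. This proves (c). ∎

## 4. Structure equations for Theorem 2

### 4.1. An auxiliary metric

Put $\rho=(\det A)^{1/(n+2)}$. Tracing (1.2) with $Q^{-1}$ gives $\varphi=d\log\rho$. On $TM$ define
$$\langle\cdot,\cdot\rangle=\rho Q,\qquad J=A/\rho,\qquad T=\operatorname{tr}J,\qquad \langle\mu,X\rangle=\varphi(JX).$$
The operator $J$ is self-adjoint and positive definite. We write $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. The new metric is the analogue of the geodesically equivalent metric on an ellipsoid [MT, Ta], and (4.1) below is Sinyukov's equation.

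**Lemma 5.** *The Levi-Civita connection of $\langle\cdot,\cdot\rangle$ is $D_XY=\nabla_XY+\varphi(X)Y+\varphi(Y)X$. There are functions $s,t$ such that, with $q(y)=y^2+sy+t$,*
$$(D_XJ)Y=\langle\mu,Y\rangle X+\langle X,Y\rangle\mu,\tag{4.1}$$
$$R^D(X,Y)=-(JX\wedge Y+X\wedge JY+s\,X\wedge Y),\tag{4.2}$$
$$D\mu=q(J),\qquad \operatorname{grad}s=\operatorname{grad}T=2\mu,\qquad \operatorname{grad}t=2(J+s)\mu.\tag{4.3}$$

*Proof.* The connection $D$ is torsion free, and (1.2) gives $D(\rho Q)=0$. Equation (1.2) also gives $(\nabla_XJ)Y=\varphi(Y)JX+\langle X,Y\rangle\mu$, which is equivalent to (4.1). Taking the trace gives $\operatorname{grad}T=2\mu$.

Since $\varphi$ is closed, (1.1) and the formula for a projective change of connection give
$$R^D(X,Y)Z=B(Y,Z)X-B(X,Z)Y-J(X\wedge Y)Z$$
for some symmetric $B$. The identity $\langle R^D(X,Y)Z,Z\rangle=0$ says that every $Z$ is an eigenvector of $B+J$. Thus $B+J=-sI$ for some function $s$, which is (4.2).

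It follows that $\operatorname{Ric}^D=-(n-2)J-(T+(n-1)s)I$. Also $\operatorname{div}J=(n+1)\mu$ by (4.1). The contracted Bianchi identity now reduces to $(n-2)(\operatorname{grad}s-2\mu)=0$.

Differentiating (4.1) gives $[R^D(X,Y),J]=Y\odot D_X\mu-X\odot D_Y\mu$, where $U\odot V=U\otimes V+V\otimes U$. In an orthonormal eigenbasis of $J$ with eigenvalues $x_i$, this says that $D\mu$ is diagonal and
$$(D\mu)_{ii}-(D\mu)_{jj}=(x_i+x_j+s)(x_i-x_j).$$
Hence $D\mu=q(J)$ for some function $t$. Finally, the Ricci identity for $\mu$ reads
$$(X\wedge Y)\big((J+s)\mu-\operatorname{grad}t\big)-J(X\wedge Y)\mu=-(X\wedge Y)(J+s)\mu-J(X\wedge Y)\mu,$$
which gives the formula for $\operatorname{grad}t$. ∎

### 4.2. The principal frame

Let $f$ be as in Theorem 2. Adjoin a unit vector $e$ orthogonal to $N_1$, and put $\beta=\rho\,(II+Qe)$. By (1.1) and the Gauss equation, $\beta$ is *flat*:
$$\langle\beta(X,Z),\beta(Y,W)\rangle=\langle\beta(X,W),\beta(Y,Z)\rangle .$$

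We use Cartan's theorem ([Ca]; see [Mo]). It states that a flat symmetric form on $\mathbb R^n$ with zero kernel takes values in a Euclidean space of dimension at least $n$. In the case of equality, the form is $\sum\nu_i(\omega^i)^2$ with $\nu_i$ orthonormal and $\omega^i$ independent.

Since $Q>0$, the rank is therefore exactly $n-1$, and there is a $\langle\cdot,\cdot\rangle$-orthonormal frame $e_i$ with
$$\beta(e_i,e_j)=\delta_{ij}\eta_i,\qquad \eta_i=b_i+e,\quad b_i\in N_1,\qquad \eta_i\perp\eta_j\quad(i\ne j).$$
The $\eta_i$ are distinct, so the frame is locally smooth. Put $w_i=|\eta_i|^{-2}$. Then $e=\sum w_i\eta_i$. Hence $\sum w_i=1$, and $\sum w_ib_i=0$ is the only linear relation among the $b_i$, up to scale.

Give $N_1\oplus\mathbb Re$ the projected normal connection, with $e$ parallel. By the Codazzi equation, (1.2) and the formula for $D$, the tensor $D\beta$ is totally symmetric. For distinct $i,j,k$ this gives
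$$\langle D_{e_i}e_j,e_k\rangle(\eta_j-\eta_k)=\langle D_{e_j}e_i,e_k\rangle(\eta_i-\eta_k),$$
so both coefficients vanish. Using also the remaining Codazzi equations, we obtain functions $a_{ij}$, $i\ne j$, with
$$D_{e_i}e_j=a_{ij}e_i,\qquad \nabla_{e_j}\eta_i=a_{ij}(\eta_j-\eta_i),\qquad e_j\log w_i=2a_{ij}.\tag{4.4}$$
Components now refer to this frame. By (4.1), for $i\ne j$,
$$e_jJ_{ii}=2a_{ji}J_{ij},\qquad e_jJ_{ij}=\mu_i+a_{ji}J_{jj}-\sum_{k\ne j}a_{jk}J_{ik}.\tag{4.5}$$

Let $h=\operatorname{tr}_gII$, which is parallel, and put $k_i=\langle\eta_i,h\rangle$. Since $g^{ij}=\rho^2J_{ij}$, we have $\rho\sum J_{ii}\eta_i=\rho Te+h$. Therefore
$$d_i:=J_{ii}/w_i=T+k_i/\rho .$$
Differentiate both expressions for $d_i$ along $e_j$, using $e_jk_i=a_{ij}(k_j-k_i)$. The result is
$$(d_i+d_j)\,a_{ij}-2d_i\frac{J_{ij}}{J_{ii}}\,a_{ji}=-2\mu_j+(d_i-T)(J^{-1}\mu)_j .\tag{4.6}$$
This is the counterpart of the linear system in [IL, §4]. For each pair $i,j$ it determines $a_{ij}$ and $a_{ji}$, because its determinant $(d_i+d_j)^2-4d_id_jJ_{ij}^2/(J_{ii}J_{jj})$ is positive.

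The next two sections show that $\mu\equiv0$.

## 5. The case $h\ne0$

The shape operator of a normal vector $\xi$ has matrix $\rho J\operatorname{diag}(\langle b_i,\xi\rangle)$. By the Ricci equation it commutes with the shape operator of $h$. This gives $J_{ij}(k_ib_j-k_jb_i)=0$. Since $n\ge3$, the vectors $b_i,b_j$ are independent for $i\ne j$. So $e_i$ is an eigenvector of $J$ wherever $k_i\ne0$.

**Claim.** *If $k_i\ne0$ at a point, then $\mu_i=0$ there.*

Suppose instead that $k_1\mu_1\ne0$ on an open set. Follow an integral curve of $e_1$. By (4.5), the functions $x_j=J_{jj}$, $j>1$, are constant along it. The function $x=J_{11}$ has derivative $2\mu_1$ and can be used as a parameter.

Equation (4.5) also gives $\mu_1=a_{j1}(x-x_j)$. So by (4.4), $w_j=C_j(x-x_j)$ with constants $C_j\ne0$. Equation (4.6) for the pair $(j,1)$ becomes
$$\frac{x^2}{w_1}+\frac{x_j^2}{w_j}=(x_j-x)(T+2x).$$
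In particular $x<x_j$, so every $C_j$ is negative. Hence $w_1=1-\sum_{j>1}w_j$ is a nonconstant affine function of $x$.

The displayed equation is then an identity between rational functions of $x$. As $x\to\infty$ its left side is $O(x)$, while its right side is $-3x^2+O(x)$. This contradiction proves the claim.

Now fix a point. The $k_i$ are not all zero and $\sum w_ik_i=0$, so we may assume $k_1>0$, that is, $d_1>T$. Put $x=J_{11}$ and $a=\sum_{j>1}a_{1j}e_j$. Differentiating $J_{1j}=0$ along $e_1$ and using $\mu_1=0$ gives
$$\mu=(J-x)a.$$

For each $j>1$ there are two possibilities. If $k_j=0$, then $d_j=T$. If $k_j\ne0$, then $\mu_j=(J^{-1}\mu)_j=0$, and so $a_{1j}=0$ by (4.6). Therefore (4.6) gives
$$(d_1+T)a=-2\mu+(d_1-T)J^{-1}\mu .$$
Applying $J(J-x)$, we obtain
$$\big(2J^2+2(T-x)J+x(d_1-T)\big)\mu=0 .$$
The operator on the left is positive definite, so $\mu=0$.

## 6. The minimal case

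We view the structure equations as a system of vector fields on a finite-dimensional space. We follow these fields beyond the given piece of $M$ until the compatibility conditions become simple.

### 6.1. The space of states

When $h=0$, put $z=-\mu/T$ and $\Delta_{ij}=J_{ii}J_{jj}-J_{ij}^2$. Equation (4.6) becomes
$$J_{ii}(a_{ij}-z_j)=J_{ij}a_{ji},\qquad\text{so}\qquad a_{ij}=\frac{J_{jj}(J_{ii}z_j+J_{ij}z_i)}{\Delta_{ij}}.\tag{6.1}$$

Let $\Omega$ be the set of *states* $(J,\mu,s,t)$, where $J$ is a positive definite symmetric matrix, $\mu\in\mathbb R^n$ and $s,t\in\mathbb R$. Define $a_{ij}$ on $\Omega$ by (6.1). Let $\varepsilon_k$ be the standard basis of $\mathbb R^n$, and put $\omega_k=\sum_{j\ne k}a_{kj}(\varepsilon_k\varepsilon_j^{\top}-\varepsilon_j\varepsilon_k^{\top})$. Define analytic vector fields $V_k$ on $\Omega$ by
$$\begin{aligned}V_kJ&=\varepsilon_k\mu^{\top}+\mu\varepsilon_k^{\top}-[\omega_k,J],&\qquad V_ks&=2\mu_k,\\ V_k\mu&=q(J)\varepsilon_k-\omega_k\mu,& V_kt&=2((J+s)\mu)_k .\end{aligned}$$
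Write $V_X=\sum X_kV_k$. Formulas (4.5) hold on $\Omega$ with $V_j$ in place of $e_j$. We also have
$$V_kz=Z\varepsilon_k-\omega_kz,\qquad Z=-q(J)/T+2zz^{\top}.\tag{6.2}$$

By Lemma 5, the map sending a point of $M$ to its state carries $e_k$ to $V_k$. Compute the curvature of $D$ from (4.4) and compare with (4.2). This shows that, for distinct indices, the following functions vanish on the states of $M$:
$$E_{ij}=V_ja_{ij}+V_ia_{ji}+a_{ij}^2+a_{ji}^2+\sum_{k\ne i,j}a_{ik}a_{jk}-(J_{ii}+J_{jj}+s),$$
$$E_{ijk}=V_ka_{ij}+a_{ik}(a_{ij}-a_{kj})-J_{jk}.$$

Let $\mathcal Z\subset\Omega$ be the common zero set of these functions and all their iterated derivatives along the $V_k$. It is closed, contains the states of $M$, and is invariant under signed permutations of the basis.

It is also invariant under the flow of $V_X$ for any analytic $\mathbb R^n$-valued function $X$ on an open subset of $\Omega$. Indeed, along an integral curve through a point of $\mathcal Z$, each defining function is analytic and has zero Taylor series.

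To each state attach the monic polynomial of degree $n+2$
$$F(y)=\det(y-J)\,G(y),\qquad G(y)=q(y)+\langle\mu,(y-J)^{-1}\mu\rangle .\tag{6.3}$$
It is a first integral of every $V_X$. To see this, put $U=(y-J)^{-1}\mu$. The terms involving $\omega_k$ drop out by orthogonal invariance, and
$$V_X\log\det(y-J)=-2\langle U,X\rangle,$$
$$V_XG=2\langle(y+J+s)\mu+q(J)U,X\rangle+2\langle U,X\rangle\langle\mu,U\rangle=2\langle U,X\rangle G.$$
The last step uses $(y+J+s)\mu=(q(y)-q(J))U$.

Fix the polynomial $F$ of a state of $M$, and let $\Sigma$ be the set of states in $\mathcal Z$ with this polynomial. We will show that $\mu=0$ on $\Sigma$.

### 6.2. States with large trace

Consider any state with polynomial $F$. Comparing coefficients in (6.3) gives
$$s=T+\text{const},\qquad t=sT-\sigma_2(J)+\text{const},$$
where $\sigma_2$ is the second elementary symmetric function. The next coefficient bounds $|\mu|$ in terms of $T$.

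Let $x_1\le\dots\le x_n=x$ be the eigenvalues of $J$, and let $\mu_{(\alpha)}$ be the components of $\mu$ in an orthonormal eigenbasis. Then
$$F(x_\alpha)=\mu_{(\alpha)}^2\prod_{\beta\ne\alpha}(x_\alpha-x_\beta).$$
In particular $F(x_{n-1})\le0$, so $x_1,\dots,x_{n-1}$ are bounded in terms of $F$.

For large $x$, write $\mu=\mu_*v+\mu'$, where $v$ is a unit eigenvector for $x$, $\mu_*>0$ and $\mu'\perp v$. Then
$$T,\,s=x+O(1),\qquad t=x^2+O(x),\qquad \mu_*^2=x^3+O(x^2),\qquad |\mu'|^2=O(1/x).\tag{6.4}$$
For the last estimate, note that $|\mu'|^2$ is the sum of the residues of $F(y)/\det(y-J)$ inside a fixed large circle.

**Lemma 6.** *Fix $\delta>0$. For states with polynomial $F$ that satisfy $J\ge\delta$ and $J\varepsilon_1=x\varepsilon_1$, we have $E_{12}=-6x+O(1)$ as $x\to\infty$.*

*Proof.* By (6.4), $z_1^2=x+O(1)$ and $z_j=O(x^{-3/2})$ for $j>1$. By (6.1), $a_{j1}=z_1$, and all other $a_{ij}$ are $O(x^{-3/2})$. From (6.2),
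$$V_1z_1=-x+O(1),\qquad V_2z_2=-2x+O(1).$$
From (4.5),
$$V_2J_{12}=z_1(J_{22}-x-T),\qquad V_1J_{12}=O(x^{-1/2}).$$
Differentiating the first equation in (6.1) at a point where $J_{12}=0$ gives
$$V_2a_{12}=V_2z_2+\frac{a_{21}V_2J_{12}}{x}=-4x+O(1),$$
$$V_1a_{21}=V_1z_1+\frac{a_{12}V_1J_{12}}{J_{22}}=-x+O(1).$$
Thus $E_{12}=-4x-x+x-2x+O(1)$. ∎

**Lemma 7.** *$T$ is bounded on $\Sigma$.*

*Proof.* Suppose not. Start at a state of $\Sigma$ with $T$ large and follow $V_\mu$. Up to conjugation by rotations, $\dot J=2\mu\mu^{\top}$. So no eigenvalue decreases, and $\dot T=2|\mu|^2\ge1$. The trajectory stays in a compact subset of $\Omega$ as long as $T$ is bounded. Hence, for some fixed $\delta_0>0$, the set $\Sigma$ contains states with $J\ge\delta_0$ and arbitrarily large top eigenvalue $x_0$.

Take such a state. After a signed permutation we may assume $v_1\ge n^{-1/2}$. Put
$$\theta=x-J_{11},\qquad \nu=\Big(\sum_{j>1}J_{1j}^2\Big)^{1/2},\qquad X=-\frac1\nu\sum_{j>1}J_{1j}\varepsilon_j .$$
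We follow $V_X$ until $\theta=0$. The next three estimates hold in the region where $x$ is large, $J\ge\delta$ and $v_1\ge\frac12n^{-1/2}$. Here $\delta>0$ is fixed, and $C,\gamma$ denote positive constants depending only on $F$ and $\delta$.

*First*, $Jv=xv$ gives $\sum_{j>1}J_{1j}v_j=\theta v_1$. Also $\theta\ge(x-x_{n-1})(1-v_1^2)$. By Cauchy–Schwarz,
$$\nu^2\ge(x-x_{n-1})\,v_1^2\,\theta\ge\gamma x\theta .$$
So $X$ is defined while $\theta>0$, and $V_Xx=-2\mu_*v_1\theta/\nu\le0$.

*Second*, $J_{1j}=xv_j+O(1)$, so $\mu_j=(\mu_*/x)(J_{1j}+O(1))$. Hence $J_{1j}\mu_j\ge-C\sqrt x$, whereas $J_{jj}\mu_1\ge\gamma x^{3/2}$. By (6.1),
$$-a_{j1}=\frac{J_{11}(J_{jj}\mu_1+J_{1j}\mu_j)}{T\Delta_{1j}}\ge\frac{\mu_1}{2T}\ge\gamma\sqrt x .$$
By (4.5), $V_XJ_{11}\ge\gamma\sqrt x\,\nu$. Together with the first estimate, this gives
$$V_X\sqrt\theta\le-\gamma x .\tag{6.5}$$

*Third*, the product $\pi=x_1\cdots x_{n-1}$ satisfies $V_X\pi=2\pi\langle J^{-1}\mu',X\rangle=O(x^{-1/2})$.

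We check that the trajectory stays in the region. While it does, $x$ does not increase and $J_{11}$ does not decrease, so $x_0/n\le J_{11}\le x\le x_0$. This gives $v_1^2\ge1/(2n)$ for large $x_0$. By (6.5) the elapsed time is $O(x_0^{-1/2})$, so $\pi\ge\delta_0^{n-1}/2$ for large $x_0$. Since $x_{n-1}$ is bounded, this gives $J\ge2\delta$, provided $\delta$ was chosen small in terms of $\delta_0$ and $F$.

So the trajectory stays in a compact part of the region, has bounded velocity, and reaches $\theta=0$ in finite time. The limit state lies in $\Sigma$ and has $J\varepsilon_1=x\varepsilon_1$ with $x\ge x_0/n$. For large $x_0$ this contradicts Lemma 6. ∎

### 6.3. A maximum of $\det J$

By Lemma 7, the sets $\Sigma\cap\{\det J\ge\text{const}>0\}$ are compact. So $\det J$ attains its maximum on $\Sigma$. We work at such a state.

Since $V_X\log\det J=2\langle J^{-1}\mu,X\rangle$, we have $\mu=0$ there, and so all $a_{ij}$ vanish. For constant $X$, the second derivative is $2\langle J^{-1}q(J)X,X\rangle\le0$. Hence $Z=-q(J)/T\ge0$.

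**The matrix $J$ is diagonal at this state.** Put $T_{ij}=J_{ii}+J_{jj}$ and $r_{ij}=J_{ij}/\sqrt{J_{ii}J_{jj}}$. The equation $E_{ijk}=0$ reads $V_ka_{ij}=J_{jk}$. Differentiating (6.1) therefore gives
$$J_{ii}(J_{jk}-Z_{jk})=J_{ij}J_{ik}\qquad(i,j,k\text{ distinct}).\tag{6.6}$$
Sum over $i\ne j,k$ and use $TZ_{jk}=-(J^2)_{jk}-sJ_{jk}$. This yields
$$T_{jk}Z_{jk}=-(T+s)J_{jk}.\tag{6.7}$$
The equation $E_{ij}=0$ reads
$$J_{ii}J_{jj}(Z_{ii}+Z_{jj})+T_{ij}J_{ij}Z_{ij}=(T_{ij}+s)\Delta_{ij}.$$
Using (6.7) and $T_{ij}<T$, we get
$$0\le Z_{ii}+Z_{jj}=(T+s)\,r_{ij}^2+(T_{ij}+s)(1-r_{ij}^2)<T+s.\tag{6.8}$$
Now (6.6) and (6.7) give
$$r_{ij}r_{ik}=r_{jk}\Big(1+\frac{T+s}{T_{jk}}\Big),$$
so $|r_{jk}|\le|r_{ij}||r_{ik}|$. The largest off-diagonal $|r_{jk}|$ is thus less than 1 and at most its own square. So it is zero.

**We have $q(J)=0$ at this state.** Suppose instead that $q(J_{11})\ne0$. The field $V_1$ is tangent to the set of states with $J$ diagonal and $\mu\in\mathbb R\varepsilon_1$, because $\omega_1=0$ there. Along its integral curve the entries $J_{jj}$, $j>1$, are constant. Writing $x=J_{11}$, we have
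$$\dot x=\dot s=2\mu_1,\qquad \dot t=2(x+s)\mu_1,\qquad \dot\mu_1=q(x).$$
So $x$ is not constant, and $s,t,\mu_1^2$ are monic polynomials in $x$ of degrees $1,2,3$. On this curve the computation of Lemma 6 gives exactly
$$E_{12}=-\frac{q(x)+q(J_{22})}T+\frac{\mu_1^2}{T^2}\Big(2+\frac{J_{22}-x-T}{x}\Big)-(x+J_{22}+s).$$
This is a rational function of $x$ equal to $-6x+O(1)$ at infinity. It cannot vanish on an interval, which contradicts the invariance of $\mathcal Z$.

**Conclusion.** We now have $Z=0$, and (6.8) gives $J_{ii}+J_{jj}+s=0$ for all $i\ne j$. So at the maximum $J=\lambda I$ and $q(y)=(y-\lambda)^2$. Hence $F=(y-\lambda)^{n+2}$.

Take any state of $\Sigma$. By (6.3), the poles of $G=F/\det(y-J)$ are simple with positive residues, and $G$ has a pole unless $\mu=0$. If the poles are $y_1>\dots>y_r$, then
$$G=\frac{(y-\lambda)^{r+2}}{\prod_l(y-y_l)}.$$
If $r\ge2$, positivity of the residue at $y_2$ forces $r$ to be odd and $y_2<\lambda$. The residue at $y_3$ is then negative, which is impossible. If $r=1$, positivity forces $y_1>\lambda$. Then $\det J=y_1\lambda^{n-1}$ exceeds the maximum $\lambda^n$.

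So $r=0$. Thus $\mu=0$ on $\Sigma$, and hence on $M$.

## 7. End of the proof of Theorem 2

In both cases $\mu\equiv0$. So $\varphi=0$ and $D=\nabla$, and (4.6) gives $a_{ij}=0$. The frame $e_i$ is therefore parallel and $M$ is flat. By (4.2) and $n\ge3$, the operator $J$ is scalar. Then (1.1) gives $c>0$ and $Q=\sqrt c\,g$.

Choose Euclidean coordinates for $g$ with $\partial_i$ parallel to $e_i$. The full normal covariant derivative of $II$ is a symmetric cubic form that vanishes on $(X,\partial_i,\partial_j)$ for $i\ne j$. Its trace is $\nabla^\perp h=0$, so it vanishes identically.

Regard the sphere $X^N(c)$ as a subset of $\mathbb R^{N+1}$ and put $n_i=II(\partial_i,\partial_i)-cf$. By the Gauss equation these nonzero vectors are mutually orthogonal, and
$$\partial_i\partial_jf=\delta_{ij}n_i,\qquad \partial_jn_i=-\delta_{ij}|n_i|^2\,\partial_if .$$
Hence $f$ locally parametrizes a product of circles of radii $1/|n_i|$ in mutually orthogonal planes. By connectedness, $f(M)$ lies in a single such torus.

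The $n_i$ span $N_1\oplus\mathbb Rf$, and $\langle f,n_i\rangle=-1$. So $f=-\sum n_i/|n_i|^2$, and the torus is centred at the origin. It therefore lies in a great $S^{2n-1}$. If $f$ is minimal, then $\sum n_i=-ncf$, which gives $|n_i|^2=nc$ for all $i$. ∎

## 8. Sharpness

**Theorem 1.**

* The uniform order in (b) cannot hold at every point. The holomorphic curves $(\zeta,\zeta^k)$ and $(\zeta,-\zeta^k)$ in $\mathbb C^2$ induce the same metric and have the same $(k-1)$-jet at $0$.
* The order must depend on $N$. Reflecting the curve $(\zeta,\dots,\zeta^r)\subset\mathbb C^r$ in its complex osculating hyperplane at any point preserves its $(r-1)$-jet there. So $m(2,2r)\ge r$.
* The target metric must be definite. For every harmonic function $\psi$ on $\mathbb R^n$, the map $x\mapsto(x,\psi(x),\psi(x))$ into Minkowski space $\mathbb R^{n+1,1}$ is isometric and has zero mean curvature.

**Theorem 2.** All the listed tori occur, with $Q=\sqrt c\,g$. The rank bound cannot be raised to $n$, because of the flat minimal Legendrian torus $T^n\subset S^{2n+1}$.

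Condition (1.2) cannot be dropped either. Let $\xi:T^{n-1}\to S^{2n-3}$ be the Clifford torus in the unit sphere. Let $r(t)>1$ and $\ell(t)$ satisfy
$$r'=\sqrt{1-r^{2-2n}},\qquad \ell'=r^{1-n}.$$
The map $(r\xi,\ell)$ into $\mathbb R^{2n-1}$ induces the metric $dt^2+r^2g_{\rm flat}$ and is harmonic, hence minimal. This metric is not flat, and it satisfies (1.1) with $c=0$ and
$$A=\operatorname{diag}(r''/r',\,r'/r,\dots,r'/r)>0.$$
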